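\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\Fm}{\mathbf{m}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\mom}{\mathrm{mom}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
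\newcommand{\vt}{\vartheta}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}

\title[The non-cutoff Vlasov-Poisson-Boltzmann system]{A short proof of global stability for the non-cutoff Vlasov-Poisson-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Duan and Liu on global existence and time decay near Maxwellians for the two-species Vlasov-Poisson-Boltzmann system in $\R^3$, with non-cutoff kernels in the range $-3<\ga<-2s$, $1/2\leq s<1$. The regularity, the energy weights and the rates are unchanged, and the neutrality assumption is removed. The proof consists of one weighted energy inequality, applied to the solution minus its low-frequency macroscopic part, and of Fourier splitting. A commutator identity replaces the moment equations, and no decay theory for the linearized semigroup is used.
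\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem}
Two species of particles in $\R^3$, of unit mass and charges $\pm1$, which collide and move in their own electrostatic field, obey the Vlasov-Poisson-Boltzmann system
\begin{equation}\label{VPB}
\begin{gathered}
\pa_tF_\pm+v\cdot\na_xF_\pm\pm E\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),\qquad F_\pm|_{t=0}=F_{\pm,0},\\
E=-\na_x\phi,\qquad -\Delta_x\phi=\int_{\R^3}(F_+-F_-)\,dv,\qquad \phi\to0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
The collision operator is
\begin{gather*}
Q(G,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\si)\big[G(v_*')F(v')-G(v_*)F(v)\big]\,d\si dv_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\si,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\si .
\end{gather*}
Let $\theta$ be the angle between $\si$ and $v-v_*$. Our standing assumptions are:
\begin{itemize}
\item $B=C_\Phi|v-v_*|^\ga\,\mathsf b(\cos\theta)$, where $C_\Phi>0$ and $\mathsf b$ vanishes for $\theta>\pi/2$;
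\item $c\,\theta^{-1-2s}\leq\sin\theta\,\mathsf b(\cos\theta)\leq c^{-1}\theta^{-1-2s}$ on $(0,\pi/2]$, for some $c>0$;
\item $-3<\ga<-2s$ and $1/2\leq s<1$.
\end{itemize}

The perturbation theory of the Vlasov-Poisson-Boltzmann system began with Guo's work on hard spheres \cite{Guo02}. For cutoff kernels in the whole space see \cite{DS,DYZ-h,DYZ-s,XXZ}. Two advances made the non-cutoff case accessible: the sharp collision estimates of Gressman-Strain \cite{GS} and Alexandre-Morimoto-Ukai-Xu-Yang \cite{AMUXY}, and Guo's treatment of the Vlasov-Poisson-Landau system \cite{Guo12}, which was carried over to $\R^3$ by Strain-Zhu \cite{SZ} and Wang \cite{W-L}. On this basis Duan and Liu \cite{DL} proved global existence and decay for \eqref{VPB} under the assumptions above. They combine two hierarchies of weighted energy estimates, a system of moment equations, and a weighted decay theorem for the linearized semigroup in the spirit of \cite{Strain}.

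A second line of work replaces the semigroup by negative Sobolev norms \cite{W-L,W-B}. In this way Xu, Zhou and Li \cite{XZL} treated \eqref{VPB} for all $0<s<1$, uniformly in the Knudsen number. They also use several energy hierarchies, with different weights, and obtain the rates $(1+t)^{-\varrho}$, $\varrho<3/2$, for the energy. The purpose of the present paper is to prove the complete statement of \cite{DL}, with its endpoint rate $3/2$, by a much shorter argument.

\subsection{Reformulation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\sqrt\mu f_\pm$ and $f=[f_+,f_-]$. Put $\Fm=[1,1]\sqrt\mu$ and $q=\mathrm{diag}(1,-1)$, and define
\begin{gather*}
\Ga_0(g,h)=\mu^{-1/2}Q(\sqrt\mu\,g,\sqrt\mu\,h),\qquad \Ga_\pm(f,g)=\Ga_0(f_++f_-,g_\pm),\\
\Ga=[\Ga_+,\Ga_-],\qquad Lf=-\Ga(\Fm,f)-\Ga(f,\Fm).
\end{gather*}
We use the annihilation and creation operators
\[
A=\na_v+\frac v2=\mu^{1/2}\na_v\mu^{-1/2},\qquad A^*=-\na_v+\frac v2=-\mu^{-1/2}\na_v\mu^{1/2},
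\]
and the transport operator $D_E=\pa_t+v\cdot\na_x-qE\cdot A^*$. Then \eqref{VPB} reads
\begin{gather}
D_Ef+Lf=E\cdot v\,q\Fm+\Ga(f,f),\qquad f|_{t=0}=f_0,\label{eq.f}\\
E=-\na_x\phi,\qquad \na_x\cdot E=\rho_f:=\lag f,q\Fm\rag,\label{eq.E}
\end{gather}
where $\lag\cdot,\cdot\rag$ is the inner product of $L^2_v$. All our fields are gradients in $H^1(\R^3)$, and $\phi$ is the potential that lies in $L^6$. Thus $\|\phi\|_{L^\infty}\lesssim\|E\|_{H^1}$, and $\phi$ vanishes at infinity.

Let $J_f=\lag f,vq\Fm\rag$. Testing \eqref{eq.f} with $q\Fm$ gives $\pa_t\rho_f+\na_x\cdot J_f=0$, whatever the field is. Hence, once \eqref{eq.E} holds at $t=0$, it is equivalent to
\begin{equation}\label{ampere}
\pa_tE=-\na_x\Delta_x^{-1}\na_x\cdot J_f .
\end{equation}

\subsection{Basic properties of $L$}
We need three algebraic facts.
\begin{enumerate}
\item[(i)] $L$ is symmetric and nonnegative, and (see \cite{Guo03})
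\[
\ker L=\mathrm{span}\{q\Fm,\ \Fm,\ v_1\Fm,\ v_2\Fm,\ v_3\Fm,\ |v|^2\Fm\}.
\]
We write $\FP$ for the orthogonal projection onto $\ker L$. Since $A_i$ acts on a polynomial times $\sqrt\mu$ by differentiating the polynomial,
\begin{equation}\label{Aker}
A_i(\ker L)\subset\ker L,\qquad [A_i,v_j]=\de_{ij}.
\end{equation}
\item[(ii)] Since $Q$ commutes with translations in $v$,
\begin{equation}\label{leibniz}
A_i^*\Ga(f,g)=\Ga(A_i^*f,g)+\Ga(f,A_i^*g).
\end{equation}
\item[(iii)] Write $f=f^e+f^o$, with even part $f^e=\frac12(f_++f_-)[1,1]$ and odd part $f^o=\frac12(f_+-f_-)[1,-1]$. Both $L$ and $\FP$ preserve parity, and $\FP f^o=\frac12\rho_f\,q\Fm$. On even and odd pairs $L$ acts componentwise as $2L_0$ and $2L_1$ respectively, where
\[
L_1g=-\Ga_0(\sqrt\mu,g),\qquad L_0g=L_1g-\Ga_0(g,\sqrt\mu).
\]
Here $L_0$ is the usual one-species operator. We denote by $P_0$ the orthogonal projection onto its kernel.
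\end{enumerate}

\subsection{Notations}
Constants $C$ and $\la>0$, and those implicit in $\lesssim$ and $\sim$, depend only on the kernel and on the fixed parameters. We write $|\cdot|_2$ for the norm of $L^2_v$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $L^2_{x,v}$ or $L^2_x$. If $\CX$ is a space of functions of $v$, then $\|f\|_\CX=\|\,|f|_\CX\|_{L^2_x}$. Also $Z_1=L^2_v(L^1_x)$, $B_C=\{|v|\leq C\}$ and $\pa^\al_\be=\pa_x^\al\pa_v^\be$. Set
\[
\lag v\rag=(1+|v|^2)^{1/2},\qquad w=\lag v\rag^{-\ga},\qquad \ka=-(\ga+2s).
\]
Note that $0<\ka<|\ga|$ and $|\ga|>1$. The space $N$ of \cite{GS} has the norm
\[
|g|_N^2=|\lag v\rag^{-\ka/2}g|_2^2+\iint_{d(v,v')\leq1}(\lag v\rag\lag v'\rag)^{\frac{1-\ka}2}\frac{|g(v')-g(v)|^2}{d(v,v')^{3+2s}}\,dvdv',
\]
where $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. Its dual for the $L^2_v$ pairing is $N'$.

Fix an integer $K$. For $a=(\al,\be)$ with $|a|=|\al|+|\be|\leq K$, and $l\geq0$, let
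\[
Z^a=\pa_x^\al(A^*)^\be,\qquad w_a=w^{l+K-|a|},\qquad \|f\|_{l,\CX}^2=\sum_{|a|\leq K}\|w_aZ^af\|_\CX^2 .
\]
We abbreviate $\|f\|_l=\|f\|_{l,L^2}$. The spaces with norms $\|\cdot\|_l$, $\|\cdot\|_{l,N}$, $\|\cdot\|_{l,N'}$ are $\CH_l$, $\CN_l$, $\CN_l'$.

Finally, $\hat f$ is the unitary Fourier transform in $x$, and $f^\flat$ is the part of $f$ with frequencies $|\xi|\leq1$. The projection onto the low-frequency macroscopic part is
\[
\Pi f=\FP f^\flat .
\]

\subsection{Main results}
The energy and the high-order energy are
\begin{align*}
\CE_l(t)&=\|E\|_{H^K}^2+\sum_{|a|\leq K}\|w_a\pa^\al_\be f\|^2,\\
\CE_l^h(t)&=\|E\|_{H^K}^2+\sum_{1\leq|\al|\leq K}\|\pa^\al\FP f\|^2+\sum_{|a|\leq K}\|w_a\pa_\be^\al(\FI-\FP)f\|^2 .
\end{align*}

\begin{Theorem}\label{thm}
Let $-3<\ga<-2s$, $1/2\leq s<1$, $l_0\geq0$, $1/2<p<1$ and $K\geq8$, and put
\[
l_1=\frac5{4(1-p)}\,\frac{\ga+2s}\ga .
\]
Suppose that $\mu+\sqrt\mu f_{0,\pm}\geq0$ and that
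\[
\eps=\sqrt{\CE_{l_0+l_1}(0)}+\|f_0\|_{Z_1}
\]
is small enough. Then \eqref{eq.f}--\eqref{eq.E} has a global classical solution with $\mu+\sqrt\mu f_\pm\geq0$, and for all $t\geq0$
\begin{equation}\label{thm.est}
\CE_{l_0+l_1}(t)\lesssim\eps^2,\qquad \CE_{l_0}(t)\lesssim\eps^2(1+t)^{-\frac32},\qquad \CE^h_{l_0}(t)\lesssim\eps^2(1+t)^{-\frac32-p}.
\end{equation}
It is the only solution for which $\CE_{l_0+l_1}$ is locally bounded in time.
\end{Theorem}

This contains \cite[Theorem 1.1]{DL}. There one assumes in addition that $\int\rho_{f_0}dx=0$, and $\eps$ is replaced by the larger quantity
\[
\sqrt{\CE_{l_0+l_1}(0)}+\|w^{l_2}f_0\|_{Z_1}+\|(1+|x|)\rho_{f_0}\|_{L^1},\qquad l_2>\frac{5(\ga+2s)}{4\ga}.
\]

Four points account for the shortness of the proof.

The first is the choice of the unknown $u=f-\Pi f$. On functions with $\Pi u=0$ the linear dissipation controls the whole of $\|u\|_{l,N}$, so the weighted estimate needs no macro-micro decomposition. Unlike $\FP f$, the function $\Pi f$ can be subtracted without losing a derivative. A single inequality for $u$ then gives all three bounds in \eqref{thm.est}. At the claimed rates $\CE_{l_0}$ and $(\CE_{l_0}^h)^{1/2}$ are both integrable in time, so the force terms require only the Leibniz rule.

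The second concerns the macroscopic dissipation. By \eqref{Aker}, the single cross term $(\na_x\FP f,Af)$ dissipates all components of $\FP f$ at once. No equations for the stress or the heat flux are written down.

The third concerns the collision terms. We differentiate with $A^*$ instead of $\na_v$, so that by \eqref{leibniz} no new bilinear operators appear. The distribution of weights in $\Ga$, for which \cite{DL} reopens the proofs of \cite{GS}, follows from the \emph{unweighted} estimate and the conservation of energy in a collision.

The fourth concerns decay. Apart from $u$, only $f^\flat$ and $\|E\|$ remain to be estimated. Unweighted $L^2$ inequalities suffice for them, and Duhamel's formula is not needed.

Several ingredients are borrowed. The weights $w_a$ and the factor $e^{\pm\phi}$ come from Guo \cite{Guo12}. The norm $X$ of Section \ref{sec.apriori} is that of \cite{DL}, and so is the use of $s\geq1/2$ to share one velocity derivative between two factors. That the odd part and the field are damped at all frequencies is due to Wang \cite{W-L,W-B}. Our cross term is a compensating function in the sense of Kawashima \cite{Ka}, and a finite-rank variant of the cross terms of H\'erau \cite{He} and Mouhot-Neumann \cite{MN}. The splittings in frequency and in velocity are those of Schonbek \cite{Sch} and Strain-Guo \cite{SG}; for related frequency arguments in kinetic theory see \cite{BDMMS,DSU,LLZZ}. The proof of Lemma \ref{lem.weight} imitates Bony's paraproduct \cite{Bony}, and the sign-preserving iteration of Section \ref{sec.global} is the one used in \cite{GS}. No lemma of \cite{DL} is used.

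Section \ref{sec.pre} states what we take from \cite{GS}, and Section \ref{sec.non} treats the nonlinear terms. Sections \ref{sec.macro} and \ref{sec.lin} contain the macroscopic and the weighted linear estimates. The a priori bound is closed in Section \ref{sec.apriori}. Section \ref{sec.global} supplies local existence, uniqueness and positivity, whose proofs were omitted in \cite{DL}, and concludes.

\section{Preliminaries}\label{sec.pre}

We quote the following facts about the one-species collision operator. They involve the velocity variable only.

\begin{Proposition}[Gressman-Strain]\label{prop.GS}
For scalar Schwartz functions, $\ell\geq0$ and $j=0,1$,
\begin{gather}
|\lag v\rag^{-\ka/2}g|_2+|w^{-1/2}g|_{H^s}\lesssim|g|_N\lesssim|g|_{H^s},\label{GS1}\\
\lag L_0g,g\rag\gtrsim|g-P_0g|_N^2,\label{GS2}\\
\lag w^{2\ell}L_jg,g\rag\geq\la|w^\ell g|_N^2-C|g|_{L^2(B_C)}^2,\label{GS3}\\
|\Ga_0(f,g)|_{N'}\lesssim\CM(f,g):=\min\Big\{|f|_{H^2}|g|_N,\ |f|_2\sum_{|\be|\leq2}|\pa_\be g|_N\Big\}.\label{GS4}
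\end{gather}
\end{Proposition}

In \cite{GS} these are, in order, the norm comparison of Section 2, Theorem 8.1, Lemmas 2.5 and 2.6, and the unweighted case of Lemma 6.1. For $j=1$ in \eqref{GS3}, note that $L_1$ differs from the ``norm part'' of \cite{GS} by a multiplier of size $\lag v\rag^\ga=o(\lag v\rag^{-\ka})$. The weighted norm used there is equivalent to $|w^\ell g|_N$, by the computation in (i) below.

\begin{Lemma}\label{lem.norm}
(i) If $(\psi_j)_j:\R^3\to\ell^2$ is bounded and Lipschitz, then $\sum_j|\psi_jg|_N^2\lesssim|g|_N^2$. In particular, bounded Lipschitz functions are multipliers of $N$ and $N'$.

\noindent(ii) For $\ell\geq0$,
\begin{equation}\label{half}
|w^\ell A_i^*g|_{N'}\lesssim|w^{\ell+1}g|_N .
\end{equation}

\noindent(iii) For $\vt>0$ and $k>0$,
\begin{equation}\label{split}
\vt|g|_2^2\leq|g|_N^2+\vt^{k+1}|\lag v\rag^{k\ka/2}g|_2^2 .
\end{equation}
\end{Lemma}

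\begin{proof}
(i) We have
\[
\sum_j|(\psi_jg)(v')-(\psi_jg)(v)|^2\lesssim|g(v')-g(v)|^2+d(v,v')^2|g(v)|^2 .
\]
For $r\leq1$ the set $\{v':d(v,v')\leq r\}$ has measure $O(r^3/\lag v\rag)$, and $\lag v'\rag\sim\lag v\rag$ on it. Hence $\int_{d\leq1}d^{-1-2s}dv'\lesssim\lag v\rag^{-1}$, and the last term contributes $O(|\lag v\rag^{-\ka/2}g|_2^2)$.

(ii) Let $G=w^\ell g$. Then
\[
|\lag w^\ell A_i^*g,h\rag|\lesssim|\lag\pa_{v_i}(w^{1/2}G),w^{-1/2}h\rag|+\int\lag v\rag|G||h|\,dv .
\]
The first term is at most $|w^{1/2}G|_{H^{1/2}}|w^{-1/2}h|_{H^{1/2}}$. In the second, $\lag v\rag\leq\lag v\rag^{2s}=w\lag v\rag^{-\ka}$. As $s\geq1/2$, \eqref{GS1} bounds both by $C|wG|_N|h|_N$.

(iii) One has $\vt\leq\lag v\rag^{-\ka}+\vt^{k+1}\lag v\rag^{k\ka}$, whether or not $\vt\lag v\rag^\ka\leq1$.
\end{proof}

Fix $\chi\in C_c^\infty(\R^3)$ with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. The proof of (i) and dominated convergence show that $\chi(v/n)g\to g$ in $N$. For functions supported in a fixed ball the norms of $N$ and $H^s$ are equivalent. So test functions are dense in $N$ and in $N'$, and we extend estimates by density without further comment.

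Since $\na_v=-A^*+v/2$ and $v/w$ is a multiplier, exchanging $\na_v$ and $-A^*$ produces only lower-order terms, whose extra factors of $v$ are paid for by their extra powers of $w$. Thus $\CE_l\sim\|E\|_{H^K}^2+\|f\|_l^2$, and similarly for $\CE_l^h$. For the same reason, if $\CX=L^2$ or $N$,
\begin{equation}\label{exchange}
\|\pa^\al_\be(w^\ell Z^bf)\|_\CX\lesssim\|f\|_{l,\CX}\quad\text{when } n:=|\al|+|\be|+|b|\leq K,\ \ \ell\leq l+K-n .
\end{equation}

\begin{Lemma}\label{lem.coer}
For pairs $g=[g_+,g_-]$, \eqref{GS3} holds with $L$ in place of $L_j$, and $\lag Lg,g\rag\gtrsim|(\FI-\FP)g|_N^2$.
\end{Lemma}

\begin{proof}
By parity, only the second claim for odd pairs needs proof. For scalar $g=\sqrt\mu\,G$, with the usual shorthand,
\[
\lag L_0g,g\rag=\frac14\iiint B\mu\mu_*(G'+G_*'-G-G_*)^2\leq\iiint B\mu\mu_*(G'-G)^2=2\lag L_1g,g\rag .
\]
So the seminorm $[g]=\lag L_1g,g\rag^{1/2}$ controls $|g-P_0g|_N$, by \eqref{GS2}. By \eqref{GS4}, $[g-P_0g]\lesssim|g-P_0g|_N$, and therefore $[P_0g]\lesssim[g]$. On the finite-dimensional range of $P_0$ the seminorm vanishes only on multiples of $\sqrt\mu$. Hence $[g]$ controls $|g-\lag g,\sqrt\mu\rag\sqrt\mu|_N$.
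\end{proof}

The next lemma justifies energy identities at top order.

\begin{Lemma}\label{lem.identity}
Let $E\in L^\infty_tW^{1,\infty}_x$ and $g\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}N$ on $[0,T]$. If
\[
R=(\pa_t+v\cdot\na_x+qE\cdot\na_v)g\in L^1_tL^2_{x,v}+L^2_{t,x}N',
\]
then $g\in C_tL^2_{x,v}$ and $\frac d{dt}\|g\|^2=2(R,g)$. The same holds with $N$ replaced by $V=\{g:\na_vg,\,\lag v\rag g\in L^2_v\}$.
\end{Lemma}

\begin{proof}
Multiply by $\chi(v/n)$, which changes $R$ to $\chi(v/n)R+O(1/n)$ in $L^1_tL^2_{x,v}$. For fixed $n$, mollify in $(x,v)$. The vector field is Lipschitz, so the commutator tends to zero in $L^1_tL^2_{x,v}$ by Friedrichs' lemma. The identity holds for the regularized functions and for their differences. They therefore converge in $C_tL^2_{x,v}$, and the identity passes to the limit, first in the mollification and then in $n$.
\end{proof}

Lastly, comparison with a multiple of $(1+t)^{-r}$ shows that, for $y,M\geq0$, $0\leq\varsigma\leq1$ and $0\leq r\leq3$,
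\begin{equation}\label{ode}
y'+4(1+t)^{-\varsigma}y\leq M(1+t)^{-r-\varsigma}\quad\Longrightarrow\quad y(t)\leq(y(0)+M)(1+t)^{-r}.
\end{equation}

\section{Nonlinear estimates}\label{sec.non}

In this section and in Section \ref{sec.lin} we assume only that $K\geq7$ and $l\geq0$. We first show that a weight need only be carried by one argument of $\Ga$ at a time.

\begin{Lemma}\label{lem.weight}
For $\ell\geq0$,
\[
|w^\ell\Ga(f,g)|_{N'}\lesssim\CM(f,w^\ell g)+\CM(w^\ell f,g).
\]
In particular, for a fixed Schwartz function $\zeta$,
\begin{equation}\label{zeta}
|w^\ell\Ga(\zeta,g)|_{N'}\lesssim|w^\ell g|_N,\qquad |w^\ell\Ga(g,\zeta)|_{N'}\lesssim|w^\ell g|_2\leq|w^{\ell+1}g|_N .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{GS4} we may assume that $w^\ell=\lag v\rag^k$ with $k>0$. Let $\chi_j=\chi(2^{-j}v)$ for $j\geq0$, $\chi_{-1}=0$ and $\varphi_j=\chi_j-\chi_{j-1}$. For test functions, telescoping gives
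\[
\Ga(f,g)=\sum_{j\geq0}\big\{\Ga(\chi_jf,\varphi_jg)+\Ga(\varphi_jf,\chi_{j-1}g)\big\}.
\]
Since $|v|^2\leq|v'|^2+|v_*'|^2$, the $j$th term is supported where $\chi_{j+2}=1$. So \eqref{GS4} yields
\[
|\lag\Ga(f,g),w^\ell h\rag|\lesssim\sum_{j\geq0}\big\{\CM(f,2^{jk}\varphi_jg)+\CM(2^{jk}\varphi_jf,g)\big\}\,|2^{-jk}\chi_{j+2}w^\ell h|_N .
\]
The $\ell^2$-valued functions $(2^{jk}\varphi_j\lag v\rag^{-k})_j$ and $(2^{-jk}\chi_{j+2}\lag v\rag^k)_j$ are bounded together with their derivatives. For the second one this uses $k>0$. We conclude by the Cauchy-Schwarz inequality in $j$ and Lemma \ref{lem.norm}(i).
\end{proof}

\begin{Lemma}\label{lem.non}
For $f,g$ depending on $(x,v)$ and $\psi=\psi(x)$,
\begin{gather}
\|\Ga(f,g)\|_{l,N'}\lesssim\|f\|_l\|g\|_{l,N},\label{non1}\\
\|\Ga(\Fm,g)\|_{l,N'}\lesssim\|g\|_{l,N},\qquad\|\Ga(g,\Fm)\|_{l,N'}\lesssim\|g\|_l,\label{non2}\\
\|\psi f\|_l+\sum_{|a|\leq K}\|w_a[Z^a,\psi]A^*f\|\lesssim\|\psi\|_{H^K}\|f\|_l .\label{non3}
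\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{leibniz} and Lemma \ref{lem.weight}, \eqref{non1} reduces to bounding the $L^2_x$ norms of $\CM(Z^bf,w_aZ^cg)$ and $\CM(w_aZ^bf,Z^cg)$, where $b+c=a$. In each term we must give two $v$-derivatives to one factor of our choice. We put that factor in $L^\infty_x$, at the cost of two more $x$-derivatives. If the unweighted factor has order at most $K-4$, we choose it. Otherwise its order is at least $K-3\geq4$. Then the weighted factor has order at most $|a|-4$, and we choose that one. In both cases \eqref{exchange} applies.

The bounds \eqref{non2} follow from \eqref{leibniz} and \eqref{zeta}.

Every term in \eqref{non3} has the form $\pa^{\al'}\psi\,w_aZ^bf$ with $|b|\leq|a|$ and $|b|\leq|a|-|\al'|+1$. If $|\al'|\leq K-2$, put $\pa^{\al'}\psi$ in $L^\infty_x$. Otherwise $|b|+2\leq|a|$, and we put $w_aZ^bf$ in $L^\infty_xL^2_v$.
\end{proof}

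\section{Macroscopic dissipation}\label{sec.macro}

Let $|g|_\mom=\sum_\pm\sum_{|\be|\leq3}|\lag g_\pm,v^\be\sqrt\mu\rag|$. It is bounded by a constant times each of $|g|_2$, $|g|_N$ and $|g|_{N'}$. For $\xi\in\R^3$ and complex-valued $g$ define
\[
I_\xi(g)=\lag\xi\rag^{-2}\,\mathrm{Re}\,\lag\rmi\FP g,\xi\cdot Ag\rag .
\]
Moving $A$ to the other side shows that $|\lag\FP g_1,A_ig_2\rag|\lesssim|g_1|_\mom|g_2|_\mom$. In particular $|I_\xi(g)|\lesssim|g|_2^2$, uniformly in $\xi$.

\begin{Lemma}\label{lem.macro}
If $\pa_tg+\rmi v\cdot\xi\,g+Lg=S$, then
\[
\frac d{dt}I_\xi(g)+\frac{|\xi|^2}{2\lag\xi\rag^2}|\FP g|_2^2\lesssim|(\FI-\FP)g|_N^2+|S|_\mom^2 .
\]
\end{Lemma}

\begin{proof}
The contribution of the transport term to $\lag\xi\rag^2\frac d{dt}I_\xi(g)$ is the quadratic form
\[
\mathrm{Re}\big\{\lag\FP(\xi\cdot v)g,(\xi\cdot A)g\rag-\lag\FP g,(\xi\cdot A)(\xi\cdot v)g\rag\big\}.
\]
If $g\in\ker L$, then $(\xi\cdot A)g\in\ker L$ by \eqref{Aker}. Both projections can then be dropped, and the form equals
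\[
-\mathrm{Re}\,\lag g,[\xi\cdot A,\xi\cdot v]g\rag=-|\xi|^2|g|_2^2 .
\]
The form involves only finitely many moments of $g$. So for general $g$ it equals
\[
-|\xi|^2|\FP g|_2^2+O\big(|\xi|^2|(\FI-\FP)g|_N|g|_N\big).
\]
The remaining terms contribute $O(|\xi|\,|S-Lg|_\mom|g|_N)$, and $|Lg|_\mom\lesssim|(\FI-\FP)g|_N$ by symmetry and \eqref{zeta}. Now use $|g|_N\lesssim|\FP g|_2+|(\FI-\FP)g|_N$ and Young's inequality.
\end{proof}

At the linear level the field acts on the odd part only. To see this, write \eqref{eq.f} as
\begin{equation}\label{eq.h}
\pa_tf+v\cdot\na_xf+Lf=E\cdot v\,q\Fm+h,\qquad h=\Ga(f,f)+qE\cdot A^*f .
\end{equation}
The next lemma is the $L^2$ form of Wang's observation \cite{W-L,W-B}.

\begin{Lemma}\label{lem.odd}
For a solution of \eqref{eq.f}--\eqref{eq.E} with $\CE_0$ bounded, there is $Y^o\sim\|f^o\|^2+\|E\|^2$ such that
\[
\frac d{dt}Y^o+\la\big(\|f^o\|_N^2+\|E\|^2\big)\lesssim\|h\|_{N'}^2 .
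\]
\end{Lemma}

\begin{proof}
Let $r=\|(\FI-\FP)f^o\|_N$, $\rho=\rho_f$ and $J=J_f$. Then $\|J\|\lesssim r$, $\|f^o\|_N\lesssim r+\|\rho\|$ and $\|\na_xE\|=\|\rho\|$. Testing \eqref{eq.h} with $f^o$ and using \eqref{ampere},
\[
\frac d{dt}\big(\|f^o\|^2+\|E\|^2\big)+\la r^2\lesssim\|h\|_{N'}(r+\|\rho\|).
\]
Testing it with $vq\Fm$ in the velocity variable,
\[
\pa_tJ=2E-\na_x\rho+\big\lag h-(v\cdot\na_x+L)(\FI-\FP)f^o,vq\Fm\big\rag .
\]
We pair this with $E$ and integrate by parts in $x$. Since $\|\pa_tE\|\leq\|J\|$, we get
\[
\frac d{dt}(J,E)\geq2\|E\|^2+\|\rho\|^2-Cr^2-C(r+\|h\|_{N'})(\|E\|+\|\rho\|).
\]
Take $Y^o=\|f^o\|^2+\|E\|^2-\eta(J,E)$ with $\eta>0$ small.
\end{proof}

\section{The linearized system}\label{sec.lin}

In this section $E=-\na_x\phi$ is a given field on $[0,T]$ with
\begin{equation}\label{small.E}
\fa(t):=\|E\|_{H^K}+\|\pa_tE\|_{H^1}\leq\de,
\end{equation}
where $\de$ is a small constant. By Sobolev's inequality, $\|\phi\|_{L^\infty}+\|\pa_t\phi\|_{L^\infty}+\|E\|_{W^{1,\infty}}\lesssim\fa$. The following weighted estimate serves for both the global and the local theory.

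\begin{Lemma}\label{lem.lin}
Let $u\in L^\infty_t\CH_l\cap L^2_t\CN_l$ solve $D_Eu+Lu=S$ with $S\in L^2_t\CN_l'$. Then $u\in C_t\CH_l$, and the following hold.

\noindent(i) There is $W_l(t)\sim\|u\|_l^2$ such that
\[
\frac d{dt}W_l+\la\|u\|_{l,N}^2\lesssim\|u\|_l^2+\|S\|_{l,N'}^2 .
\]
(ii) If $\Pi u\equiv0$, there is $H_l(t)\sim\|u\|_l^2$ such that
\[
\frac d{dt}H_l+\la\|u\|_{l,N}^2\lesssim\fa\|u\|_l^2+\|S\|_{l,N'}^2 .
\]
\end{Lemma}

\begin{proof}
\noindent{\bf Step 1.} The basic inequality. Let $|a|\leq K$, $\omega\in\{1,w_a\}$ and $g=e^{q\phi/2}\omega Z^au$. The exponential removes the term $v\cdot E$ from $D_E$:
\begin{align*}
(\pa_t+v\cdot\na_x+qE\cdot\na_v)g={}&q\Big(\frac{\pa_t\phi}2+\frac{E\cdot\na_v\omega}\omega\Big)g+qe^{q\phi/2}\omega[Z^a,E]\cdot A^*u\\
&+e^{q\phi/2}\omega\big\{Z^aS-Z^aLu-[Z^a,v\cdot\na_x]u\big\}.
\end{align*}
Here
\begin{equation}\label{comm}
[Z^a,v\cdot\na_x]=-\sum_i\be_iZ^{(\al+e_i,\be-e_i)}
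\end{equation}
has the same total order as $Z^a$. By \eqref{non3}, the first two terms on the right are $O(\fa\|u\|_l)$ in $L^2_{x,v}$. By \eqref{non2}, $\|Lu\|_{l,N'}\lesssim\|u\|_{l,N}+\|u\|_l$. So Lemma \ref{lem.identity} applies, and it gives the continuity in time. As $|e^{q\phi}-1|\lesssim\fa$, it also gives
\begin{equation}\label{basic}
\frac12\frac d{dt}\|e^{q\phi/2}\omega Z^au\|^2+\big(Z^aLu+[Z^a,v\cdot\na_x]u,\ \omega^2Z^au\big)\lesssim\Theta,
\end{equation}
where $\Theta=\fa\|u\|_l^2+\de\|u\|_{l,N}^2+\|S\|_{l,N'}\|u\|_{l,N}$.

\medskip
\noindent{\bf Step 2.} The weight $\omega=w_a$. Put
\[
d_j^2=\sum_{|a|\leq K,\ |\be|=j}\|w_aZ^au\|_N^2,
\]
and let $\Sigma_j$ be the sum over $|\be|=j$ of the inner products in \eqref{basic}. Lemma \ref{lem.coer} gives
\[
\Sigma_0\geq\la d_0^2-C\sum_{|\al|\leq K}\|\pa^\al u\|_{L^2(B_C)}^2 .
\]
If $|\be|=j\geq1$, then $\|w_aZ^au\|_{N'}\lesssim d_{j-1}$ by \eqref{half}. When we apply Lemma \ref{lem.coer} to $Z^au$, three errors arise.
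\begin{itemize}
\item The local term is at most $\|w_aZ^au\|_N\|w_aZ^au\|_{N'}\lesssim d_jd_{j-1}$.
\item By \eqref{comm}, the transport commutator contributes $O(d_{j-1}\|w_aZ^au\|_{N'})=O(d_{j-1}^2)$.
\item By \eqref{leibniz}, $[Z^a,L]u$ is a sum of terms $\Ga(\zeta,Z^{(\al,\be')}u)$ and $\Ga(Z^{(\al,\be')}u,\zeta)$, with $\be'<\be$ and $\zeta$ a Schwartz function. By \eqref{zeta} it contributes $O(d_j\sum_{i<j}d_i)$.
\end{itemize}
Hence $\Sigma_j\geq\la d_j^2-C\sum_{i<j}d_i^2$. For a small fixed $\eta>0$, the functional
\[
W_l=\sum_{|a|\leq K}\eta^{|\be|}\|e^{q\phi/2}w_aZ^au\|^2
\]
therefore satisfies
\begin{equation}\label{W}
\frac d{dt}W_l+\la\|u\|_{l,N}^2\lesssim\sum_{|\al|\leq K}\|\pa^\al u\|_{L^2(B_C)}^2+\Theta .
\end{equation}
For small $\de$ this proves (i).

\medskip
\noindent{\bf Step 3.} The weight $\omega=1$. For $a=(\al,0)$, the inner product in \eqref{basic} controls $\|(\FI-\FP)\pa^\al u\|_N^2$. Apply Lemma \ref{lem.macro} to $\widehat{\pa^\al u}$. Its source is the transform of $\pa^\al(S+qE\cdot A^*u)$, whose moments are $O(\|S\|_{l,N'}+\fa\|u\|_l)$ in $L^2_x$ by \eqref{non3}. If $\Pi u=0$, then $|\xi|^2/\lag\xi\rag^2\geq1/2$ wherever $\FP\hat u\neq0$. So for a small fixed $\eta'>0$,
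\[
U=\sum_{|\al|\leq K}\Big\{\|e^{q\phi/2}\pa^\al u\|^2+\eta'\int_{\R^3}I_\xi(\widehat{\pa^\al u})\,d\xi\Big\}
\]
satisfies $0\leq U\lesssim\|u\|_l^2$ and
\[
\frac d{dt}U+\la\sum_{|\al|\leq K}\|\pa^\al u\|_N^2\lesssim\Theta+\|S\|_{l,N'}^2 .
\]
Let $H_l=W_l+\Lambda U$, with $\Lambda$ large enough to absorb the local terms in \eqref{W}. The constants $\eta,\eta',\Lambda$ do not depend on $\de$. Taking $\de$ small and using Young's inequality, we obtain (ii).
\end{proof}

\section{The a priori estimates}\label{sec.apriori}

From now on the parameters are those of Theorem \ref{thm}, and we write $\bar l=l_0+l_1$ and $\tau=1+t$. Let $f\in C_t\CH_{\bar l}\cap L^2_t\CN_{\bar l}$ and $E\in C_tH^K$ solve \eqref{eq.f}--\eqref{eq.E} on $[0,T]$. Assume that
\begin{equation}\label{def.X}
X=X(T):=\sup_{0\leq t\leq T}\big\{\CE_{\bar l}+\tau^{\frac32}\CE_{l_0}+\tau^{\frac32+p}\CE^h_{l_0}\big\}\leq\de_0,
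\end{equation}
where $\de_0\leq1$ is a small constant. No constant in this section depends on $T$.

Crude bounds on the nonlinearity $h$ of \eqref{eq.h} will suffice. By \eqref{GS1}, \eqref{GS4} and \eqref{half}, at each $(t,x)$
\[
|h|_{N'}\lesssim(|f|_{H^2}+|E|)\,|wf|_{H^1}.
\]
The last factor is $O((\CE_{l_0}^h)^{1/2})$ in $L^\infty_x$, since $\|\psi\|_{L^\infty_x}\lesssim\|\na_x\psi\|_{H^1_x}$. As $p>1/2$, we get
\begin{equation}\label{est.h}
\begin{gathered}
\|h\|_{N'}^2\lesssim\CE_{l_0}\CE_{l_0}^h\leq X^2\tau^{-\frac72},\\
\sup_\xi|\hat h|_{N'}\lesssim\int_{\R^3}|h|_{N'}\,dx\lesssim\CE_{l_0}\leq X\tau^{-\frac32}.
\end{gathered}
\end{equation}

The low frequencies and the field will enter the weighted estimate only through
\[
\CY(t)=\|w^{-1}\na_xf^\flat\|^2+\|E\|^2 .
\]

\begin{Lemma}\label{lem.low}
For $0\leq t\leq T$,
\begin{align}
\|f^\flat(t)\|^2+\|E(t)\|^2+\int_0^T\CY\,dt&\lesssim\eps^2+X^2,\label{low1}\\
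\tau^{\frac32}\|f^\flat(t)\|^2+\tau^{\frac52}\CY(t)&\lesssim\eps^2+X^2+\sup_{[0,T]}\CE_{\bar l}.\label{low2}
\end{align}
\end{Lemma}

\begin{proof}
For almost every $|\xi|\leq1$, the function $g=\widehat{f^e}(t,\xi)$ solves $\pa_tg+\rmi v\cdot\xi g+Lg=\widehat{h^e}$. By Lemmas \ref{lem.coer} and \ref{lem.macro}, for small $\eta>0$ the quantity $\mathscr E=|g|_2^2+\eta I_\xi(g)\sim|g|_2^2$ satisfies
\begin{equation}\label{freq}
\pa_t\mathscr E+\la\big(|(\FI-\FP)g|_N^2+|\xi|^2|\FP g|_2^2\big)\lesssim|\hat h|_{N'}^2+|\hat h|_{N'}|\FP g|_2 .
\end{equation}
Initially $|g|_2\leq\|f_0\|_{Z_1}$. By \eqref{est.h}, the time integral of the right side is $O(X^2+X\sup_t|g|_2)$. Hence
\begin{equation}\label{Linfty}
\sup_{[0,T]}|g|_2^2+\int_0^T|\xi|^2|g|_N^2\,dt\lesssim\eps^2+X^2 .
\end{equation}
Integrate this over $|\xi|\leq1$, and add the time integral of Lemma \ref{lem.odd}. Since $|w^{-1}g|_2\leq|g|_N$, we obtain \eqref{low1}.

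Next let $Y=Y^o+\int_{|\xi|\leq1}|\xi|^2\mathscr E\,d\xi$, so that $\CY\lesssim Y$. Multiply \eqref{freq} by $|\xi|^2$, apply Young's inequality to the last term, integrate, and add Lemma \ref{lem.odd}. This gives
\[
Y'+\la\mathscr D\lesssim\|h\|_{N'}^2\lesssim X^2\tau^{-\frac72},
\]
where
\[
\mathscr D=\|f^o\|_N^2+\|E\|^2+\int_{|\xi|\leq1}\big(|\xi|^2|(\FI-\FP)g|_N^2+|\xi|^4|\FP g|_2^2\big)\,d\xi .
\]
We claim that for every $\vt>0$
\begin{equation}\label{Ysplit}
\vt Y\lesssim\mathscr D+\vt^4\CE_{\bar l}+\vt^{\frac72}(\eps^2+X^2).
\end{equation}
For $f^o$ and $(\FI-\FP)g$, use \eqref{split} with $k=3$, noting that $\lag v\rag^{3\ka/2}\leq w^K$. For $E$, use $\vt\leq1+\vt^4$. For $\FP g$, use \eqref{Linfty} and
\[
\vt|\xi|^2\leq|\xi|^4+\vt^2\mathbf 1_{|\xi|^2\leq\vt}.
\]
This proves \eqref{Ysplit}. Taking $\vt$ to be a large multiple of $\tau^{-1}$, we find
\[
Y'+4\tau^{-1}Y\lesssim\Big(\eps^2+X^2+\sup_{[0,T]}\CE_{\bar l}\Big)\tau^{-\frac72}.
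\]
By \eqref{ode}, $\tau^{5/2}Y$ is bounded by the right side of \eqref{low2}. Finally, cutting the frequencies at $|\xi|^2=\tau^{-1}$ and using \eqref{Linfty} gives $\|f^\flat\|^2\lesssim\tau^{-3/2}(\eps^2+X^2)+\tau Y$.
\end{proof}

Now let $u=f-\Pi f$. For $|\xi|>1$ we have $|\hat E|=|\xi|^{-1}|\hat\rho_u|$. So for every $R\geq1$,
\begin{equation}\label{est.E}
\|E\|_{H^K}\lesssim R^K\|E\|+R^{-1}\min\{\|u\|_l,\|u\|_{l,N}\}.
\end{equation}
Together with $u=(\FI-\FP)f+\FP(f-f^\flat)$, this gives
\begin{equation}\label{equiv}
\|u\|_l^2\lesssim\CE_l^h\lesssim\|u\|_l^2+\CY,\qquad \CE_l\sim\|u\|_l^2+\|f^\flat\|^2+\|E\|^2 .
\end{equation}

\begin{Lemma}\label{lem.high}
For $l\in\{l_0,\bar l\}$ there is $H_l\sim\|u\|_l^2$ such that
\begin{equation}\label{high}
\frac d{dt}H_l+\la\|u\|_{l,N}^2\lesssim\CY+(\CE_{l_0}^h)^{\frac12}\|u\|_l^2+\CE_{l_0}\CE_l .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\FP(vq\Fm)=0$, \eqref{eq.h} gives $\pa_t\Pi f=\Pi(h-v\cdot\na_xf)$. Hence $D_Eu+Lu=S$, with
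\[
S=E\cdot v\,q\Fm+[\Pi,v\cdot\na_x]f+\Ga(f,f)+qE\cdot A^*\Pi f-\Pi h .
\]
The range of $\Pi$ consists of band-limited functions of $x$ with values in a finite-dimensional space of Schwartz functions of $v$. All our norms are therefore equivalent on it, and
\begin{gather*}
\|[\Pi,v\cdot\na_x]f\|_{l,N'}^2\lesssim\CY,\\
\|qE\cdot A^*\Pi f-\Pi h\|_{l,N'}^2\lesssim\|E\|_{H^K}^2\|f\|^2+\|h\|_{N'}^2\lesssim\CE_{l_0}^2 .
\end{gather*}
By \eqref{non1}, $\|\Ga(f,f)\|_{l,N'}^2\lesssim\CE_l(\|u\|_{l,N}^2+\CE_{l_0})$. With \eqref{est.E} for the first term of $S$,
\[
\|S\|_{l,N'}^2\lesssim R^{2K}\CY+(R^{-2}+\de_0)\|u\|_{l,N}^2+\CE_{l_0}\CE_l .
\]
As $J_f$ depends only on $(\FI-\FP)f$, \eqref{ampere} gives $\fa\lesssim(\CE_{l_0}^h)^{1/2}$. We conclude by Lemma \ref{lem.lin}(ii), with $R$ large and $\de_0$ small.
\end{proof}

\begin{Lemma}\label{lem.X}
Under \eqref{def.X}, $X\lesssim\eps^2+X^{3/2}$.
\end{Lemma}

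\begin{proof}
Put $\Xi=\eps^2+X^{3/2}$.

\medskip
\noindent{\bf Step 1.} Take $l=\bar l$ in \eqref{high}. The last two terms are $O(X^{3/2}\tau^{-3/4-p/2})$, which is integrable because $p>1/2$. Integrating in time and using \eqref{low1} and \eqref{equiv}, we get $\CE_{\bar l}\lesssim\Xi$. Then \eqref{low2} gives
\begin{equation}\label{low3}
\|f^\flat\|^2\lesssim\Xi\,\tau^{-\frac32},\qquad\CY\lesssim\Xi\,\tau^{-\frac52}.
\end{equation}

\noindent{\bf Step 2.} Take $l=l_0$ in \eqref{high}. Since $\|u\|_{l_0}^2\lesssim\CE^h_{l_0}\leq X\tau^{-2}$, the last two terms are now $O(X^{3/2}\tau^{-3})$. Thus
\[
H_{l_0}'+\la\|u\|_{l_0,N}^2\lesssim\Xi\,\tau^{-\frac52}.
\]
For $k=\frac5{2(1-p)}$ we have $\lag v\rag^{k\ka/2}=w^{l_1}$. So \eqref{split} and Step 1 give
\[
\vt H_{l_0}\lesssim\|u\|_{l_0,N}^2+\vt^{k+1}\Xi .
\]
Let $\vt$ be a large multiple of $\tau^{p-1}$. Then $\vt^{k+1}\lesssim\tau^{-5/2}$, and
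\[
H_{l_0}'+4\tau^{p-1}H_{l_0}\lesssim\Xi\,\tau^{-\frac52}.
\]
By \eqref{ode}, $H_{l_0}\lesssim\Xi\,\tau^{-3/2-p}$. With \eqref{equiv} and \eqref{low3} this yields $\CE_{l_0}^h\lesssim\Xi\,\tau^{-3/2-p}$ and $\CE_{l_0}\lesssim\Xi\,\tau^{-3/2}$.
\end{proof}

\section{Proof of global existence}\label{sec.global}

It remains to construct local solutions. We begin with a linear problem.

\begin{Lemma}\label{lem.solve}
Let $K\geq7$, $l\geq0$ and $T\leq1$. Assume \eqref{small.E} and $\sup_t\|g\|_l\leq\de$, with $\de$ small. For $u_0\in\CH_l$ and $S\in L^2_t\CN_l'$, the problem
\begin{equation}\label{eq.lin}
D_Eu-\Ga(\Fm+g,u)=S,\qquad u|_{t=0}=u_0
\end{equation}
has exactly one solution in $L^\infty_t\CH_l\cap L^2_t\CN_l$. It belongs to $C_t\CH_l$, and
\begin{equation}\label{est.lin}
\sup_{[0,T]}\|u\|_l^2+\int_0^T\|u\|_{l,N}^2\,dt\lesssim\|u_0\|_l^2+\int_0^T\|S\|_{l,N'}^2\,dt .
\end{equation}
\end{Lemma}

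\begin{proof}
The equation says that $D_Eu+Lu=S+\Ga(g,u)-\Ga(u,\Fm)$. By Lemma \ref{lem.non}, the last two terms are $O(\de\|u\|_{l,N}+\|u\|_l)$ in $\CN'_l$. So continuity, \eqref{est.lin} and uniqueness follow from Lemma \ref{lem.lin}(i) and Gronwall's inequality.

For existence, add $\nu A^*\!\cdot\!Au$ to the left side of \eqref{eq.lin}, where $0<\nu\leq1$. We have
\[
A^*\!\cdot\!A=-\Delta_v+\frac{|v|^2}4-\frac32,\qquad Z^a(A^*\!\cdot\!A)=(A^*\!\cdot\!A-|\be|)Z^a .
\]
So for each component, with $V$ as in Lemma \ref{lem.identity},
\begin{equation}\label{garding}
\lag Z^a(A^*\!\cdot\!A)u,w_a^2Z^au\rag\geq\la|w_aZ^au|_V^2-C|w_aZ^au|_2^2 .
\end{equation}
The Fokker-Planck equation $(\pa_t+v\cdot\na_x+\nu A^*\!\cdot\!A)u=S$ has an explicit Gaussian solution operator, which preserves the Schwartz class (see for instance \cite{Ho}). By \eqref{comm} and \eqref{garding}, its solutions obey \eqref{est.lin} with $V,V'$ in place of $N,N'$ and a constant depending on $\nu$. By density it is solvable in these spaces. By Lemma \ref{lem.non} and \eqref{GS1}, the other terms are of lower order:
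\[
\|qE\cdot A^*u+\Ga(\Fm+g,u)\|_{l,V'}\lesssim\|u\|_l+\|u\|_{l,N}\lesssim\|u\|_l^{1-s}\|u\|_{l,V}^s .
\]
Hence the regularized problem is solved by contraction on successive time intervals, whose length depends only on $\nu$. By \eqref{garding}, the added term changes the right side of \eqref{W} by at most $C\|u\|_l^2$. So \eqref{est.lin} holds uniformly in $\nu$, and a weak limit as $\nu\to0$ solves \eqref{eq.lin}.
\end{proof}

\begin{Lemma}\label{lem.local}
There are $r_0,T_0>0$ with the following property. If $\CE_{\bar l}(0)\leq r_0^2$ and $\mu+\sqrt\mu f_{0,\pm}\geq0$, then \eqref{eq.f}--\eqref{eq.E} has a classical solution on $[0,T_0]$ with
\[
f\in C_t\CH_{\bar l}\cap L^2_t\CN_{\bar l},\qquad E\in C_tH^K,\qquad \mu+\sqrt\mu f_\pm\geq0 .
\]
It is the only solution with $\CE_{\bar l}$ bounded.
\end{Lemma}

\begin{proof}
\noindent{\bf Step 1.} Iteration. For $g\in L^\infty_t\CH_{\bar l}$ define
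\[
E[g](t)=E(0)-\int_0^t\na_x\Delta_x^{-1}\na_x\cdot J_g\,dt',
\]
and consider the linear problem
\begin{equation}\label{iter}
D_{E[g]}f-\Ga(\Fm+g,f)=E[g]\cdot v\,q\Fm+\Ga(g,\Fm),\qquad f|_{t=0}=f_0 .
\end{equation}
By \eqref{ampere}, the fixed points of $g\mapsto f$ are the solutions of \eqref{eq.f}--\eqref{eq.E}. Let $r=\CE_{\bar l}(0)^{1/2}$. If $r$ and $\sup_t\|g\|_{\bar l}$ are small, then Lemma \ref{lem.solve} and \eqref{non2} give
\[
\|f\|_{L^\infty_t\CH_{\bar l}}+\|f\|_{L^2_t\CN_{\bar l}}\leq C_0\big(r+\sqrt{T_0}\,\|g\|_{L^\infty_t\CH_{\bar l}}\big).
\]
So for small $r_0$ and $T_0$, the iterates $g^n$ that start from $g^0=0$ are bounded by $2C_0r$ in these norms.

\medskip
\noindent{\bf Step 2.} Convergence and uniqueness. A subscript $*$ will denote the norms with $(K,l)$ replaced by $(K-1,0)$. Let $f_1,f_2\in L^\infty_t\CH_{\bar l}$ solve \eqref{iter} for $g_1,g_2$, with $g_1$ small and $\|f_2\|_{\bar l}\leq R$. Then $f_1-f_2$ solves \eqref{eq.lin} with coefficients $E[g_1]$ and $g_1$, zero initial value, and
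\[
S=q(E[g_1]-E[g_2])\cdot A^*(\Fm+f_2)+\Ga(g_1-g_2,\Fm+f_2).
\]
By \eqref{GS1}, $\|f_j\|_{*,N}\lesssim\|f_j\|_{\bar l}$. Also $|\cdot|_{N'}\leq|w^{\bar l}\cdot|_2$, because $w^{\bar l}\geq\lag v\rag^{\ka/2}$. So Lemma \ref{lem.non}, with $K-1\geq7$ derivatives, gives
\[
\|S\|_{*,N'}\lesssim(1+R)\sup_t\|g_1-g_2\|_* .
\]
By \eqref{est.lin}, for $T\leq T_0$,
\[
\sup_{[0,T]}\|f_1-f_2\|_*\leq C(1+R)\sqrt T\,\sup_{[0,T]}\|g_1-g_2\|_* .
\]
For small $T_0$ the iterates therefore converge. The limit is a solution and inherits their bounds, and it lies in $C_t\CH_{\bar l}$ by Lemma \ref{lem.solve}. Uniqueness follows from the same inequality with $g_j=f_j$, applied on successive short intervals.

\medskip
\noindent{\bf Step 3.} Positivity. Suppose that $G=2\mu+\sqrt\mu(g^n_++g^n_-)\geq0$, and let $F=\mu+\sqrt\mu\,g^{n+1}_\pm$. Then \eqref{iter} reads
\[
\pa_tF+v\cdot\na_xF\pm E[g^n]\cdot\na_vF=Q(G,F).
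\]
Functions in $H^8(\R^6)$ are $C^4$ with bounded derivatives, and they vanish at infinity. So $Q(G,F)$ is continuous and is the limit of its angular truncations, and the equation holds pointwise. For the same reason the limit solution is classical. Moreover $\liminf F\geq0$ as $|x|+|v|\to\infty$, uniformly in $t$.

The cancellation lemma \cite[Lemma 1]{ADVW} states that
\[
\iint B\,\big[G(v_*')-G(v_*)\big]\,d\si dv_*=c_B\int|v-v_*|^\ga G(v_*)\,dv_*
\]
with a finite constant $c_B$. The right side is at most some $C_1$, since $G\lesssim\sqrt\mu$. Fix $\Lambda>C_1$. If $F$ took a negative value, $e^{-\Lambda t}F$ would attain a negative minimum at a point with $t>0$. There $\na_{x,v}F=0$ and $F(v')\geq F(v)$, so that
\[
\Lambda F\geq\pa_tF=Q(G,F)\geq F\iint B\,\big[G(v_*')-G(v_*)\big]\,d\si dv_*\geq C_1F .
\]
This is impossible for $F<0$. By induction $\mu+\sqrt\mu\,g^n_\pm\geq0$ for all $n$, and the same holds in the limit.
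\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Along the solution given by Lemma \ref{lem.local}, $X(T)$ is continuous in $T$, and $X(0)\lesssim\eps^2$. By Lemma \ref{lem.X}, $X\leq C(\eps^2+X^{3/2})$ as long as $X\leq\de_0$. For small $\eps$, continuity forces $X(T)\lesssim\eps^2$ on the whole interval of existence. In particular $\CE_{\bar l}\leq r_0^2$ there. So Lemma \ref{lem.local} continues the solution in steps of length $T_0$ for all time, uniquely and with $F_\pm\geq0$. The bound $X\lesssim\eps^2$ is \eqref{thm.est}.
\end{proof}

We end with a remark on the parameters. The condition $s\geq1/2$ was used only in \eqref{half} and through $|\ga|>1$. By \eqref{low3}, $\|E\|^2$ and $\|\na_x\Pi f\|^2$ decay like $(1+t)^{-5/2}$. The loss of $1-p$ in the rate of $\CE_{l_0}^h$ comes from the velocity splitting in Step 2 of Lemma \ref{lem.X}. As in \cite{DL}, the case $p=1$ is not covered.

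\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, {\it Arch. Ration. Mech. Anal.} {\bf 152} (2000), 327--355.

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, {\it J. Funct. Anal.} {\bf 262} (2012), 915--1010.

\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 14} (1981), 209--246.

\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot and C. Schmeiser, Hypocoercivity without confinement, {\it Pure Appl. Anal.} {\bf 2} (2020), 203--232.

\bibitem{DL} R.-J. Duan and S.-Q. Liu, The Vlasov-Poisson-Boltzmann system without angular cutoff, {\it Comm. Math. Phys.} {\bf 324} (2013), 1--45; arXiv:1310.2726.

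\bibitem{DSU} R.-J. Duan, S. Sakamoto and Y. Ueda, An $L^1_k\cap L^p_k$ approach for the non-cutoff Boltzmann equation in $\R^3$, {\it SIAM J. Math. Anal.} {\bf 56} (2024), 762--800.

\bibitem{DS} R.-J. Duan and R. M. Strain, Optimal time decay of the Vlasov-Poisson-Boltzmann system in $\R^3$, {\it Arch. Ration. Mech. Anal.} {\bf 199} (2011), 291--328.

\bibitem{DYZ-h} R.-J. Duan, T. Yang and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system in the whole space: the hard potential case, {\it J. Differential Equations} {\bf 252} (2012), 6356--6386.

\bibitem{DYZ-s} R.-J. Duan, T. Yang and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials, {\it Math. Models Methods Appl. Sci.} {\bf 23} (2013), 979--1028.

\bibitem{GS} P. T. Gressman and R. M. Strain, Global classical solutions of the Boltzmann equation without angular cut-off, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 771--847.

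\bibitem{Guo02} Y. Guo, The Vlasov-Poisson-Boltzmann system near Maxwellians, {\it Comm. Pure Appl. Math.} {\bf 55} (2002), 1104--1135.

\bibitem{Guo03} Y. Guo, The Vlasov-Maxwell-Boltzmann system near Maxwellians, {\it Invent. Math.} {\bf 153} (2003), 593--630.

\bibitem{Guo12} Y. Guo, The Vlasov-Poisson-Landau system in a periodic box, {\it J. Amer. Math. Soc.} {\bf 25} (2012), 759--812.

\bibitem{He} F. H\'erau, Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation, {\it Asymptot. Anal.} {\bf 46} (2006), 349--359.

\bibitem{Ho} L. H\"ormander, Symplectic classification of quadratic forms, and general Mehler formulas, {\it Math. Z.} {\bf 219} (1995), 413--449.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, {\it Japan J. Appl. Math.} {\bf 7} (1990), 301--320.

\bibitem{LLZZ} Y. Lei, S. Liu, J. Zhang and H. Zhao, Time-periodic solutions of the Boltzmann equation with soft potentials in $\R^3$, arXiv:2607.04618.

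\bibitem{MN} C. Mouhot and L. Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, {\it Nonlinearity} {\bf 19} (2006), 969--998.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, {\it Arch. Ration. Mech. Anal.} {\bf 88} (1985), 209--222.

\bibitem{Strain} R. M. Strain, Optimal time decay of the non cut-off Boltzmann equation in the whole space, {\it Kinet. Relat. Models} {\bf 5} (2012), 583--613.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, {\it Arch. Ration. Mech. Anal.} {\bf 187} (2008), 287--339.

\bibitem{SZ} R. M. Strain and K. Zhu, The Vlasov-Poisson-Landau system in $\R^3_x$, {\it Arch. Ration. Mech. Anal.} {\bf 210} (2013), 615--671.

\bibitem{W-L} Y. Wang, Global solution and time decay of the Vlasov-Poisson-Landau system in $\R^3$, {\it SIAM J. Math. Anal.} {\bf 44} (2012), 3281--3323.

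\bibitem{W-B} Y. Wang, Decay of the two-species Vlasov-Poisson-Boltzmann system, {\it J. Differential Equations} {\bf 254} (2013), 2304--2340.

\bibitem{XXZ} Q. Xiao, L. Xiong and H. Zhao, The Vlasov-Poisson-Boltzmann system for the whole range of cutoff soft potentials, {\it J. Funct. Anal.} {\bf 272} (2017), 166--226.

\bibitem{XZL} Y. Xu, F. Zhou and Y. Li, Diffusive limit of the Vlasov-Poisson-Boltzmann system without angular cutoff, arXiv:2312.16588.

\end{thebibliography}

\end{document}
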